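\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\AD}{\mathcal{A}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\ww}{\bm{w}}
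\newcommand{\unc}{\bm{k}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Lorentz embeddings and greedy wavelet expansions]{Lorentz embeddings and greedy wavelet expansions in $L_1$ and in limiting Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A65, 42C40, 46B15, 46E35}
\keywords{almost greedy basis, Lorentz space, wavelet thresholding, canceling operator, bounded deformation}

\begin{abstract}
Almost greedy bases induce embeddings into Lorentz sequence spaces. We prove that for wavelets in $L_1$ a converse holds, one function at a time: every branch of the weak thresholding greedy algorithm converges to $f$ if and only if the $m$th largest wavelet coefficient of $f$ is $o(1/m)$. We deduce that wavelet thresholding is $L_1$-bounded on a closed, translation and dilation invariant space of distributions if and only if the space contains no Dirac mass. We also show that wavelets are an almost greedy basis for the norm $\Vert\AD u\Vert_1$, where $\AD$ is a homogeneous differential operator, if and only if $\AD$ is elliptic and canceling. In particular, greedy wavelet projections are bounded on the space of fields of bounded deformation.
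\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $\XX$ be a separable real Banach space. A \emph{basis} of $\XX$ will be a countable family $\XB=(\xx_n)_{n\in\II}$ with dense linear span that admits biorthogonal functionals $(\xx_n^*)_{n\in\II}$, both families being norm-bounded. The \emph{coefficient transform} and the \emph{coordinate projections} are given by
\[
\Fou f=(\xx_n^*(f))_{n\in\II}, \qquad S_Af=\sum_{n\in A}\xx_n^*(f)\,\xx_n .
\]
Let $0<t\le 1$. A finite set $A\subseteq\II$ is \emph{$t$-greedy} for $f$, or for the sequence $\Fou f$, if
\[
|\xx_n^*(f)|\ge t\,|\xx_{n'}^*(f)|, \quad n\in A,\ n'\notin A.
\]
The \emph{thresholding greedy algorithm} (TGA for short) produces the vectors $\GG_m f=S_Af$, where $A$ is $1$-greedy, $|A|=m$, and ties are settled by a fixed enumeration of $\II$. A \emph{$t$-greedy branch} of $f$ is a sequence $(S_{A_m}f)_{m=1}^\infty$, where the sets $A_m$ are nested and $t$-greedy, and $|A_m|=m$. For $t<1$, these are the possible outputs of the weak TGA \cite{KT2002}.

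The basis is \emph{quasi-greedy} \cite{KT1999} if $\Vert\GG_m f\Vert\le C\Vert f\Vert$ for all $f$ and $m$. This is the same as asking that $\GG_mf\to f$ for all $f\in\XX$ \cite[Theorem 1]{Woj2000}. The basis is \emph{almost greedy} if $\Vert f-\GG_mf\Vert\le C\Vert f-S_Bf\Vert$ whenever $|B|=m$. This happens exactly when it is quasi-greedy and \emph{democratic}, the latter meaning that the order of $\Vert\sum_{n\in A}\xx_n\Vert$ depends only on $|A|$ (see \cite[Theorem 3.3]{DKKT2003} and \cite[Theorem 6.3]{AABW2021}).

Good behavior of the TGA forces the coefficients to decay. Albiac and Ansorena \cite{AA2016} showed that an almost greedy basis places $\XX$ between two Lorentz sequence spaces,
\begin{equation}\label{eq:squeeze}
d_{1,1}(\ww)\stackrel{\XB}\hookrightarrow\XX\stackrel{\XB}\hookrightarrow d_{1,\infty}(\ww).
\end{equation}
The first arrow stands for the map $\Rec(c)=\sum_n c_n\,\xx_n$, and the second one for $\Fou$. Ansorena, Bello and Wojtaszczyk \cite{ABW2023} proved that, if $\XX$ is superreflexive, the second indices $1$ and $\infty$ can be replaced with some $1<q<r<\infty$. In the case when $\Vert\sum_{n\in A}\xx_n\Vert\approx|A|$, the two spaces in \eqref{eq:squeeze} are $\ell_1$ and $\ell_{1,\infty}$, where
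\[
\Vert c\Vert_{1,\infty}=\sup_{\lambda>0}\lambda\,|\{n\colon |c_n|>\lambda\}|=\sup_m m\,c_m^*,
\]
and $(c_m^*)_{m=1}^\infty$ is the nonincreasing rearrangement of $|c|$. We write $\ell_{1,\infty}^0$ for the closure of $\ell_1$ in $\ell_{1,\infty}$, which consists of the sequences with $m\,c_m^*\to0$.

This paper is about the reverse implication: does a Lorentz estimate for the coefficients make the TGA converge? For general bases it does not, even in Hilbert spaces \cite{AAB2023}. We show that it does for wavelets in $L_1$, and we use this to decide when the TGA works in the invariant subspaces of $L_1$. The earlier results in this direction come from two sources.
\begin{itemize}[leftmargin=*]
\item The Haar system is not quasi-greedy in $L_1$ \cite{DKW2002}. Gogyan described its quasi-greedy subsystems \cite{Gog2005,Gog2016}. For each $f\in L_1[0,1]^d$ one can select, by a suitable rule, \emph{one} weak greedy branch of the Haar expansion that converges \cite{Gog2009,DGK2014}.
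\item Cohen, DeVore, Petrushev and Xu \cite{CDPX1999} proved that the Haar coefficients of a function in $\BV(\RR^2)$ lie in $\ell_{1,\infty}$, and that its greedy sums are bounded in $\BV$. Wojtaszczyk \cite{Woj2003} treated all dimensions $d\ge2$. For compactly supported wavelets, the embedding is due to Cohen, Dahmen, Daubechies and DeVore \cite{CDDD2003}, and the boundedness of the TGA to Bechler, DeVore, Kamont, Petrova and Wojtaszczyk \cite{BDKPW2007}. See \cite{Bechler2009} for gradients of higher order.
\end{itemize}
The work on $\BV$ relies on tools that are special to the gradient, such as the coarea formula and approximation by piecewise constant functions. By Ornstein's non-inequality \cite{Ornstein1962}, other differential operators cannot in general be reduced to the gradient.

Let us fix the setting. We denote by $\DD$ the set of half-open dyadic cubes $Q=x_Q+[0,\ell(Q))^d$ of $\RR^d$. For a function $g$ on $\RR^d$ we put
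\[
g^Q(x)=g\Big(\frac{x-x_Q}{\ell(Q)}\Big), \qquad g_Q=\ell(Q)^{-d}g^Q .
\]
We call $g$ a \emph{molecule} if $\int g=0$ and there are $C$ and $0<\varepsilon\le1$ with
\begin{equation}\label{eq:molecule}
|g(x)|\le C(1+|x|)^{-d-\varepsilon}, \quad |g(x)-g(y)|\le C|x-y|^\varepsilon, \quad x,y\in\RR^d.
\end{equation}
A \emph{wavelet family} is a finite set $\Psi$ of real functions such that the functions $\ell(Q)^{-d/2}\psi^Q$, $Q\in\DD$, $\psi\in\Psi$, are an orthonormal basis of $L_2(\RR^d)$. It is \emph{regular} if its members are molecules. The Meyer wavelets and the continuous spline and Daubechies wavelets are regular. We will also deal with the Haar family, which has $2^d-1$ members. The associated system in $L_1$ is
\[
\xx_n=\psi_Q,\quad \xx_n^*=\psi^Q, \qquad n=(Q,\psi)\in\II=\DD\times\Psi .
\]
If $\Psi$ is regular, its closed span is the space $L_1^0$ of integrable functions with mean zero (see Lemma~\ref{lem:expansion}). Functions with values in a finite-dimensional Euclidean space $E$ are expanded by coordinates. That is, we replace $\Psi$ with the set of products $\psi e$, where $e$ runs over a fixed orthonormal basis of $E$.

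Our first result identifies the functions, scalar or vector-valued, for which the weak TGA is bounded or converges.

\begin{theorem}\label{thm:L1}
Let $\Psi$ be a regular wavelet family or the Haar family, let $0<t<1$, and let $f$ belong to the closed span of $(\xx_n)_{n\in\II}$ in $L_1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item With constants that do not depend on $f$,
\[
\sup\{\Vert S_Af\Vert_1\colon A\text{ is $t$-greedy for }f\}\approx\Vert f\Vert_1+\Vert\Fou f\Vert_{1,\infty}.
\]
\item Every $t$-greedy branch of $f$ converges to $f$ in $L_1$ if and only if $\Fou f\in\ell_{1,\infty}^0$.
\end{enumerate}
\end{theorem}

In particular, the ordinary TGA converges as soon as $c_m^*=o(1/m)$, where $c=\Fou f$. Notice that the triangle inequality only bounds $\Vert\GG_mf\Vert_1$ by a multiple of $\Vert c\Vert_{1,\infty}\log (1+m)$.

Next we consider the spaces studied by Stolyarov \cite{Stolyarov2022} in connection with the Bourgain--Brezis inequalities \cite{BB2007}. An \emph{invariant space} will be a weak$^*$-closed linear space of $E$-valued tempered distributions that is invariant under translations and positive dilations. The divergence-free fields are an example.

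\begin{theorem}\label{thm:invariant}
Let $\Psi$ be a regular wavelet family, let $\WW$ be an invariant space, and put $\XX=\WW\cap L_1^0$. The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{inv:a} $\WW$ contains no Dirac mass $e\,\delta_0$ with $e\in E\setminus\{0\}$.
\item\label{inv:b} $\Vert\Fou f\Vert_{1,\infty}\lesssim\Vert f\Vert_1$ for $f\in\XX$.
\item\label{inv:c} $\Vert\GG_mf\Vert_1\lesssim\Vert f\Vert_1$ for $f\in\XX$ and $m\in\NN$.
\item\label{inv:d} $\GG_mf\to f$ in $L_1$ for every $f\in\XX$.
\end{enumerate}
In that case, the inequalities in \ref{inv:b} and \ref{inv:c} hold for all finite measures in $\WW$, with the total variation norm on the right-hand side.
\end{theorem}

Finally, let $V$ be another finite-dimensional Euclidean space, and let
\[
\AD=\sum_{|\gamma|=k}A_\gamma\,\partial^\gamma, \qquad A_\gamma\colon V\to E \text{ linear},
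\]
be a differential operator of order $k\ge1$ with symbol $\AD(\xi)=\sum_\gamma \xi^\gamma A_\gamma$. We assume that $\AD(\xi)$ is one-to-one for at least one $\xi\in\RR^d$. Then it is one-to-one for almost all $\xi$, so $\Vert\AD u\Vert_1$ is a norm on $C_c^{k+1}(\RR^d;V)$. We denote the completion by $W^{\AD}$. The operator is \emph{elliptic} if $\AD(\xi)$ is one-to-one for all $\xi\ne0$, and it is \emph{canceling} if
\[
\bigcap_{\xi\neq0}\AD(\xi)V=\{0\}.
\]
Let $\BV^{\AD}$ be the set of all $V$-valued $u\in L_1+L_\infty$ for which $\AD u$ is a finite measure. The wavelet system normalized for these spaces is $\UB=(\uu_n)_{n\in\II}$, where
\[
\uu_n=\ell(Q)^{k}\,\psi_Q,\quad \uu_n^*=\ell(Q)^{-k}\,\psi^Q, \qquad n=(Q,\psi).
\]

\begin{theorem}\label{thm:Sobolev}
Let $\UB$ be the $V$-valued system built from a Daubechies family of class $C^{k+1}$. The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
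\item\label{sob:a} $\AD$ is elliptic and canceling.
\item\label{sob:b} $\UB$ is an almost greedy basis of $W^{\AD}$.
\item\label{sob:c} $\UB$ is a quasi-greedy basis of $W^{\AD}$.
\item\label{sob:d} $\UB$ is a basis of $W^{\AD}$, and $\ell_1\stackrel{\UB}\hookrightarrow W^{\AD}\stackrel{\UB}\hookrightarrow\ell_{1,\infty}$.
\end{enumerate}
In that case, the TGA with respect to $\UB$ satisfies
\begin{equation}\label{eq:BVA}
\Vert\AD(\GG_m u)\Vert_1\lesssim\Vert\AD u\Vert, \quad u\in\BV^{\AD},\ m\in\NN.
\end{equation}
\end{theorem}

Van Schaftingen \cite[Theorem 1.3]{VS2013} proved that, for $d\ge2$, condition \ref{sob:a} is equivalent to the inequality $\Vert D^{k-1}u\Vert_{d/(d-1)}\lesssim\Vert\AD u\Vert_1$. So the greedy algorithm converges in $W^{\AD}$ exactly when the limiting Sobolev inequality holds. For the gradient, Theorem~\ref{thm:Sobolev} gives a new proof of the theorem of \cite{BDKPW2007} for Daubechies wavelets of class $C^2$. For the symmetric gradient and $d\ge2$, it says that the TGA is bounded on the space $\BD$ of fields of bounded deformation. On the other hand, the TGA diverges for the Laplacian. The embedding in \ref{sob:d} is optimal: in contrast with the superreflexive case, $\ell_{1,\infty}$ can never be replaced with $\ell_{1,r}$, $r<\infty$, and $\UB$ is always conditional (see Proposition~\ref{prop:optimal}).

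The paper is arranged as follows. In Section~\ref{sect:thresholding} we bound greedy sums by means of the coefficients with respect to the \emph{scaling} function. In Section~\ref{sect:weak} we show that every finite measure looks like a point mass near each dyadic cube, up to errors that form a sequence in $\ell_{1,\infty}$. This gives control of the scaling coefficients. Section~\ref{sect:L1} contains the proofs of Theorems~\ref{thm:L1} and \ref{thm:invariant}, and a description of the quasi-greedy subsystems of a Daubechies system in $L_1$. Theorem~\ref{thm:Sobolev} is proved in Section~\ref{sect:canceling}, and Section~\ref{sect:OP} collects some questions.

We write $M$ for the space of finite $E$-valued Borel measures on $\RR^d$, $\Vert\mu\Vert$ for the total variation, and $\langle\mu,g\rangle=\int g\cdot d\mu$. A \emph{Daubechies family of class $C^r$} consists of the $2^d-1$ tensor product wavelets built from a compactly supported orthonormal scaling function in $C^r(\RR)$. Such families exist for all $r\in\NN$, and the moments of order at most $r$ of their members vanish \cite{Daubechies1992}. For background on greedy-like bases we refer to \cite{AABW2021}.

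\section{Norm estimates for thresholding operators}\label{sect:thresholding}\noindent
From now on, $p$ and $q$ are exponents with $1/2\le p<1<q<\infty$, on which constants may depend. Put $\omega(s)=\min\{s^p,s^q\}$. Given a countable family $c=(c_n)$ of scalars and $\lambda>0$, let $\Th_\lambda c$ be obtained from $c$ by replacing with zero the entries with $|c_n|\le\lambda$, and set
\[
N_\lambda(c)=\lambda\sum_n\omega\Big(\frac{|c_n|}{\lambda}\Big)=\lambda^{1-p}\Vert\Th_\lambda c\Vert_p^p+\lambda^{1-q}\Vert c-\Th_\lambda c\Vert_q^q .
\]
Since $\omega$ is increasing and doubling, $N_\lambda(c)\lesssim N_\lambda(a)+N_\lambda(b)$ whenever $|c|\lesssim|a|+|b|$. If $N_\lambda(c)<\infty$, then $c\in\ell_q$ and $\Th_\lambda c$ is finitely supported. Writing $\Delta(\lambda)=\lambda\,|\{n\colon|c_n|>\lambda\}|$, we have
\[
\Delta(\lambda)\le N_\lambda(c)=\int_0^\infty\Delta(\lambda s)\,\frac{\omega'(s)}{s}\,ds,
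\]
and $\omega'(s)/s$ is integrable on $(0,\infty)$. Hence
\begin{equation}\label{eq:modular}
\sup_{\lambda>0}N_\lambda(c)\approx\Vert c\Vert_{1,\infty},
\end{equation}
and $c\in\ell_{1,\infty}$ belongs to $\ell_{1,\infty}^0$ if and only if $N_\lambda(c)\to0$ as $\lambda\to0$.

Our first lemma is an instance of the commutator estimates of real interpolation theory, which go back to Jawerth, Rochberg and Weiss \cite{JRW1986}.

\begin{lemma}\label{lem:commutator}
Let $T$ be a linear operator that is bounded from $\ell_q$ into $\ell_q$ and from $\ell_p$ into $\ell_p$, the two index sets being possibly different. Then, for $\lambda>0$ and $N_\lambda(c)<\infty$,
\[
N_\lambda(Tc)+\Vert\Th_\lambda Tc-T\Th_\lambda c\Vert_1\lesssim N_\lambda(c).
\]
In particular, $T$ is bounded on $\ell_{1,\infty}$ and preserves $\ell_{1,\infty}^0$.
\end{lemma}

\begin{proof}
Write $b'=\Th_\lambda b$ and $b''=b-b'$ for any sequence $b$. We have
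\[
N_\lambda(Tc)\lesssim\lambda^{1-p}\Vert Tc'\Vert_p^p+\lambda^{1-q}\Vert Tc''\Vert_q^q\lesssim N_\lambda(c).
\]
The commutator $h$ can be written in two ways,
\[
h=(Tc)'-Tc'=Tc''-(Tc)''.
\]
The first one gives $\lambda^{1-p}\Vert h\Vert_p^p\lesssim N_\lambda(c)$, and the second one gives $\lambda^{1-q}\Vert h\Vert_q^q\lesssim N_\lambda(c)$. It remains to use that $s\le s^p+s^q$ for $s\ge0$.
\end{proof}

We will apply Lemma~\ref{lem:commutator} to changes of wavelet system. The next two lemmas are standard (cf.\ \cite{FJ1990}), and we include the proofs for completeness.

\begin{lemma}\label{lem:diagonal}
Let $g$ and $h$ be molecules. There is $\eta>0$ such that the matrix $(|\langle g_P,h^Q\rangle|)_{Q,P\in\DD}$ is bounded on $\ell_r(\DD)$ whenever $d\,|1-1/r|<\eta$. The number $\eta$ and the bound depend on $g$ and $h$ only through the constants in \eqref{eq:molecule}.
\end{lemma}

\begin{proof}
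Suppose that $\rho=\ell(P)/\ell(Q)\le1$, and put $x=(x_P-x_Q)/\ell(Q)$. Then $\langle g_P,h^Q\rangle=\int g(y)\cdot h(x+\rho y)\,dy$. Splitting the integral at $|\rho y|=|x|/2$ and using the decay of $g$ and $h$, we bound it by $C(1+|x|)^{-d-\varepsilon}$. Since $\int g=0$, it is also bounded by $C\int|g(y)|\,|\rho y|^{\varepsilon/2}\,dy\lesssim\rho^{\varepsilon/2}$. A weighted geometric mean of these bounds yields $0<\eta<1$ such that
\begin{equation}\label{eq:diagonal}
|\langle g_P,h^Q\rangle|\lesssim\rho^{\eta}(1+|x|)^{-d-\eta}.
\end{equation}
If $\rho>1$, we use that $\langle g_P,h^Q\rangle=\rho^{-d}\langle h_Q,g^P\rangle$.

Let $T_j$, $j\in\ZZ$, be the part of the matrix where $\rho=2^j$. If $r\le1$ and $r(d+\eta)>d$, the $\ell_r$-norms of the columns of $T_j$ are at most $C2^{|j|(d/r-d-\eta)}$. The $\ell_1$-norms of its rows are at most $C2^{|j|(d-\eta)}$. Using the $r$-triangle inequality if $r\le1$, and interpolation between $\ell_1$ and $\ell_\infty$ if $r>1$, we obtain
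\[
\Vert T_j\Vert_{\ell_r\to\ell_r}\lesssim 2^{-|j|(\eta-d|1-1/r|)}.
\]
These bounds decay geometrically, so we can sum over $j$.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $\Psi$ be a regular wavelet family or the Haar family.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{exp:1} If $h$ satisfies \eqref{eq:molecule}, then $h=\sum_n\langle\xx_n,h\rangle\,\xx_n^*$ at every point, and
\[
\langle\mu,h\rangle=\sum_{n\in\II}\langle\mu,\xx_n^*\rangle\,\langle\xx_n,h\rangle, \quad\mu\in M,
\]
with absolute convergence.
\item\label{exp:2} If $\Psi$ is regular and $g$ is a molecule, then $\Fou g\in\ell_1$ and $g=\Rec\Fou g$. Hence the closed span of $(\xx_n)_{n\in\II}$ is $L_1^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof of \eqref{eq:diagonal} uses neither the continuity of $g$ nor the vanishing of $\int h$. So $|\langle\psi_Q,h\rangle|\lesssim\min\{\ell(Q)^\eta,\ell(Q)^{-d}\}$. Also, $\sum_{\ell(Q)=2^j}|\psi^Q|\lesssim1$. Therefore $\sum_n|\langle\xx_n,h\rangle|\,|\xx_n^*|$ is a bounded function. If $\Psi$ is regular, the series for $h$ converges locally uniformly, and it converges to $h$ in $L_2$, so its sum is $h$ everywhere. In the Haar case the same holds because the dyadic averages of $h$ tend to $h$ at fine scales and to zero at coarse ones. Now \ref{exp:1} follows by dominated convergence.

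In \ref{exp:2}, $\Fou g\in\ell_1$ by Lemma~\ref{lem:diagonal}. Thus the expansion of $g$, which converges to $g$ in $L_2$, also converges in $L_1$. Finally, molecules are dense in $L_1^0$.
\end{proof}

If $\Psi$ is the Haar family or a Daubechies family, we let $\varphi$ be its scaling function on $\RR^d$, and we define the \emph{scaling coefficients} of a scalar measure $\mu$ by
\[
a(\mu)=(\langle\mu,\varphi^Q\rangle)_{Q\in\DD}.
\]
They are redundant, since they involve all the scales. This redundancy produces the cancellation in the following estimate.

\begin{theorem}\label{thm:telescope}
Let $\Psi$ be the Haar family or a Daubechies family of class $C^1$. Then, for all finite scalar measures $\mu$ and all $\lambda>0$ with $N_\lambda(a(\mu))<\infty$,
\[
\Vert\Rec\Th_\lambda\Fou\mu\Vert_1\lesssim N_\lambda(a(\mu)).
\]
\end{theorem}

\begin{proof}
Let $H$ and $G$ be the matrices with entries
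\[
H_{Q,P}=\langle\varphi_P,\varphi^Q\rangle,\qquad G_{(Q,\psi),P}=\langle\varphi_P,\psi^Q\rangle
\]
if $\ell(Q)=2\ell(P)$, and zero otherwise. Their entries are bounded, and so is the number of nonzero entries in each row and each column. Hence they are bounded on $\ell_p$ and on $\ell_q$. The two-scale relations of the multiresolution analysis are
\begin{gather*}
\varphi^Q=\sum_PH_{Q,P}\,\varphi^P,\qquad \xx_n^*=\sum_PG_{n,P}\,\varphi^P,\\
\varphi_P=\sum_QH_{Q,P}\,\varphi_Q+\sum_nG_{n,P}\,\xx_n .
\end{gather*}
Put $a=a(\mu)$ and $b=\Th_\lambda a$. The first two relations give $Ha=a$ and $Ga=\Fou\mu$. Since $b$ is finitely supported, the third one gives
\[
\Rec Gb=\sum_Q(b-Hb)_Q\,\varphi_Q .
\]
Now, $b-Hb=\Th_\lambda Ha-H\Th_\lambda a$ and $\Th_\lambda\Fou\mu-Gb=\Th_\lambda Ga-G\Th_\lambda a$. By Lemma~\ref{lem:commutator},
\[
\Vert\Rec\Th_\lambda\Fou\mu\Vert_1\lesssim\Vert b-Hb\Vert_1+\Vert\Th_\lambda\Fou\mu-Gb\Vert_1\lesssim N_\lambda(a).\qedhere
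\]
\end{proof}

We close this section with a lower estimate of a familiar kind (cf.\ \cite{Temlyakov1998}).

\begin{lemma}\label{lem:lower}
Let $\Gamma$ be a finite family of nonzero integrable functions, and put $\yy_n=g_Q$ for $n=(Q,g)\in\DD\times\Gamma$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{low:1} For all nonempty finite sets $D$ and all scalars $(c_n)_{n\in D}$,
\[
2\max_{B\subseteq D}\Big\Vert\sum_{n\in B}c_n\,\yy_n\Big\Vert_1\ge\int\max_{n\in D}|c_n\,\yy_n|\gtrsim|D|\,\min_{n\in D}|c_n| .
\]
\item\label{low:2} If a subfamily of $(\yy_n)$ is a quasi-greedy basis of its closed span $\XX$ in $L_1$, then its coefficient transform is bounded from $\XX$ into $\ell_{1,\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ave_{\pm}|\sum_{n\in D}\pm c_n\,\yy_n|\ge\max_{n\in D}|c_n\,\yy_n|$ pointwise, and this gives the first inequality. Pick $\delta>0$ and, for each $g\in\Gamma$, a set $F(g)$ of positive measure, contained in a dyadic cube of side one, on which $|g|\ge\delta$. For fixed $g$ and fixed $\ell(Q)$, the sets $F_n=x_Q+\ell(Q)F(g)$ are disjoint. Summing a geometric series we get
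\[
\sum_{n=(Q,g)\in D}\ell(Q)^{-d}\chi_{F_n}\le\frac{2|\Gamma|}{\delta}\max_{n\in D}|\yy_n| ,
\]
and integrating completes the proof of \ref{low:1}.

Every quasi-greedy basis satisfies $\lambda\Vert\sum_{n\in B}\yy_n\Vert\lesssim\Vert f\Vert$ whenever the coefficients of $f$ indexed by $B$ exceed $\lambda$ in absolute value (see \cite[\S2]{DKKT2003} or \cite{AABW2021}). Combining this with \ref{low:1} gives \ref{low:2}.
\end{proof}

\section{Weak-type estimates for measures}\label{sect:weak}\noindent
Fix $R\ge1$, and let $B_Q$ be the closed ball with center $x_Q$ and radius $R\,\ell(Q)$. Given a finite positive measure $\nu$, we measure how far $\nu|_{B_Q}$ is from being a point mass by
\[
\beta_Q(\nu)=\inf_{z\in\RR^d}\int_{B_Q}\frac{|y-z|}{\ell(Q)}\,d\nu(y), \quad Q\in\DD.
\]
We will estimate these numbers by sampling points from $\nu$. The following counting lemma is close in spirit to the linear bound for well-separated pair decompositions \cite{CK1995}.

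\begin{lemma}\label{lem:count}
Let $Z\subseteq\RR^d$ be finite and let $0<\delta\le1$. The number of cubes $Q\in\DD$ such that $B_Q$ contains two points of $Z$ at distance at least $\delta\,\ell(Q)$ is at most $C\log(2/\delta)\,|Z|$, where $C$ depends only on $d$ and $R$.
\end{lemma}

\begin{proof}
Enumerate $Z$ so that, for $j\ge2$, $z_j$ is a point of $Z$ farthest from $\{z_1,\dots,z_{j-1}\}$. Let $r_j$ be its distance to that set, and put $r_1=\infty$. The sequence $(r_j)$ is nonincreasing and, for every $r>0$, each point of $Z$ is at distance less than $r$ from $\{z_j\colon r_j\ge r\}$.

Let $Q$ be as in the statement, and apply this to its two points with $r=\delta\,\ell(Q)/2$. We obtain two distinct points $z_i$ and $z_j$, say with $i<j$. Then
\[
\frac{\delta}{2}\,\ell(Q)\le r_j\le|z_i-z_j|\le(2R+1)\,\ell(Q),\qquad|z_j-x_Q|\le(R+1)\,\ell(Q).
\]
For a fixed $j\ge2$, these inequalities leave $O(\log(2/\delta))$ choices for $\ell(Q)$, and $O(1)$ cubes of each size.
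\end{proof}

\begin{theorem}\label{thm:beta}
There is $C=C(d,R)$ such that $\Vert(\beta_Q(\nu))_{Q\in\DD}\Vert_{1,\infty}\le C\Vert\nu\Vert$ for every finite positive measure $\nu$.
\end{theorem}

\begin{proof}
We may assume that $\nu$ is a probability measure. For $\delta>0$ set
\[
\gamma_Q(\delta)=\inf_{z\in\RR^d}\nu(\{y\in B_Q\colon|y-z|\ge\delta\,\ell(Q)\}).
\]
We claim that
\begin{equation}\label{eq:gamma}
|\{Q\colon\gamma_Q(\delta)>\lambda\}|\lesssim\frac{\log(2/\delta)}{\lambda},\quad 0<\delta\le1,\ \lambda>0.
\end{equation}
This is trivial for $\lambda\ge1$. If $\lambda<1$, put $m=\lceil1/\lambda\rceil$ and let $Z$ consist of $2m$ independent random points with law $\nu$. Suppose that $\gamma_Q(\delta)>\lambda$. Then $\nu(B_Q)>\lambda$, so one of the first $m$ points falls in $B_Q$ with probability at least $1-(1-\lambda)^m\ge1/2$. Let $z$ be the first such point. Conditionally on the first $m$ points, with probability at least $1/2$ one of the last $m$ points falls in $\{y\in B_Q\colon|y-z|\ge\delta\,\ell(Q)\}$. Thus $Q$ is counted in Lemma~\ref{lem:count} with probability at least $1/4$. Taking expectations yields \eqref{eq:gamma}.

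If $|y-y'|\ge2\delta\,\ell(Q)$ then, whatever $z$ is, either $y$ or $y'$ is at distance at least $\delta\,\ell(Q)$ from $z$. So the set of such pairs in $B_Q\times B_Q$ has product measure at most $2\nu(B_Q)\gamma_Q(\delta)$. If $\nu(B_Q)=0$ then $\beta_Q(\nu)=0$, and otherwise
\[
\beta_Q(\nu)\le\frac{1}{\nu(B_Q)}\int_{B_Q}\int_{B_Q}\frac{|y-y'|}{\ell(Q)}\,d\nu(y)\,d\nu(y')\le4\int_0^R\gamma_Q(\delta)\,d\delta .
\]
Since $\gamma_Q$ is nonincreasing, there is $C_0=C_0(R)$ such that $\beta_Q(\nu)\le C_0\lambda$ as long as $\gamma_Q(2^{-j})\le2^{j/2}\lambda$ for all $j\ge0$. By \eqref{eq:gamma},
\[
|\{Q\colon\beta_Q(\nu)>C_0\lambda\}|\lesssim\sum_{j=0}^\infty\frac{1+j}{2^{j/2}\lambda}\lesssim\frac1\lambda .\qedhere
\]
\end{proof}

Put $K=[-1,1]^d$, and let $\mathcal{B}$ be the set of $1$-Lipschitz functions $\phi\colon\RR^d\to E$ that vanish outside $K$. They satisfy $|\phi|\le1$. For $\mu\in M$ we define the bounded sequence $\alpha(\mu)=(\alpha_Q)_{Q\in\DD}$ by
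\[
\alpha_Q=\sup_{\phi\in\mathcal{B}}|\langle\mu,\phi^Q\rangle| .
\]
The functions $\tau_k(x)=\prod_{i=1}^d(1-|x_i-k_i|)_+$, $k\in\ZZ^d$, form a partition of unity. If $Q+k$ stands for the cube $Q+\ell(Q)k$, then every Lipschitz function $g$ satisfies
\begin{equation}\label{eq:piece}
|\langle\mu,(g\,\tau_k)^Q\rangle|\le\Lip(g\,\tau_k)\,\alpha_{Q+k}.
\end{equation}
Consequently, if $g$ is Lipschitz and compactly supported,
\begin{equation}\label{eq:compact}
N_\lambda\big((\langle\mu,g^Q\rangle)_{Q\in\DD}\big)\lesssim N_\lambda(\alpha(\mu)).
\end{equation}
We say that $g$ is an \emph{$L$-bump} if $\Lip(g\,\tau_k)\le L(1+|k|)^{-2d-2}$ for all $k\in\ZZ^d$. In that case $\Lip(g)\lesssim L$. Schwartz functions and compactly supported Lipschitz functions are $L$-bumps for some $L$.

The mass of a point measure can be read from any test function that does not vanish at the point. In view of Theorem~\ref{thm:beta}, this suggests the next result. The device of correcting a test function so that it vanishes at a given point was used by Bousquet and Van Schaftingen \cite{BVS2014} to prove Hardy inequalities.

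\begin{proposition}\label{prop:alpha}
Let $\mu\in M$, $L>0$, and $b=(b_Q)_{Q\in\DD}$. Suppose that for every $Q\in\DD$, every $z\in K$, and every vector $e$ of the fixed basis of $E$ there is an $L$-bump $g$ with
\[
g(z)=e \quad\text{and}\quad |\langle\mu,g^Q\rangle|\le b_Q .
\]
Then $N_\lambda(\alpha(\mu))\le C(\Vert\mu\Vert+N_\lambda(b))$ for all $\lambda>0$, where $C$ depends only on $d$, $\dim E$, $L$, $p$ and $q$.
\end{proposition}

\begin{proof}
Fix $Q\in\DD$, $\phi\in\mathcal{B}$ and $z\in\RR^d$. If $z\in K$, we subtract from $\phi$ the bumps provided by the assumption, multiplied by the coordinates of $\phi(z)$. If $z\notin K$, we subtract nothing. In both cases we obtain an $L'$-bump $h$, with $L'=L'(d,\dim E,L)$, such that $h(z)=0$ and
\[
|\langle\mu,\phi^Q\rangle|\le(\dim E)\,b_Q+|\langle\mu,h^Q\rangle| .
\]
Put $w_k=L'(1+|k|)^{-2d-2}$. Since $p\ge1/2$, there is $R_0\ge1$ with $\sum_{|k|>R_0}w_k^p\le1/2$. Let $R=R_0+\sqrt d$ and $\chi=\sum_{|k|\le R_0}\tau_k$. As $|h(x)|\lesssim|x-z|$, we have
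\[
|\langle\mu,(h\chi)^Q\rangle|\lesssim\int_{B_Q}\frac{|y-x_Q-\ell(Q)z|}{\ell(Q)}\,d|\mu|(y).
\]
In turn, by \eqref{eq:piece},
\[
|\langle\mu,(h(1-\chi))^Q\rangle|\le\sum_{|k|>R_0}w_k\,\alpha_{Q+k}=:(T\alpha)_Q .
\]
Taking the infimum over $z$, and then the supremum over $\phi$, we arrive at
\[
\alpha\le C(b+\beta)+T\alpha,\qquad\beta=(\beta_Q(|\mu|))_{Q\in\DD}.
\]
The operator $T$ is positive, its norm on $\ell_q$ and on $\ell_\infty$ is at most $1/2$, and $\Vert Tc\Vert_p^p\le\Vert c\Vert_p^p/2$. Since $\alpha$ is bounded, iteration gives
\[
\alpha\le C\sum_{j=0}^\infty T^j(b+\beta).
\]
The operator $\sum_jT^j$ is bounded on $\ell_p$ and on $\ell_q$. We conclude by applying Lemma~\ref{lem:commutator}, \eqref{eq:modular} and Theorem~\ref{thm:beta}.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
Let $\Psi$ be a scalar Daubechies family of class $C^1$. There are $\delta>0$ and a finite set $\mathcal{P}$ of pairs $(P,\psi)$ with $\ell(P)\le1$ such that $\max_{(P,\psi)\in\mathcal{P}}|\psi^P(z)|\ge\delta$ for all $z\in K$.
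\end{lemma}

\begin{proof}
Suppose that $\psi^P(z)=0$ for some $z$ and all pairs with $\ell(P)\le1$. By Lemma~\ref{lem:expansion}\ref{exp:1} we would have $|h(z)|\lesssim\sum_{j\ge1}2^{-jd}\Vert h\Vert_1$ for every $h\in C_c^1$, which is absurd. The lemma follows by compactness.
\end{proof}

\begin{theorem}\label{thm:scaling}
Let $\Psi$ be the Haar family or a Daubechies family of class $C^1$. Then, for all finite scalar measures $\mu$ and all $\lambda>0$,
\[
N_\lambda(a(\mu))\lesssim\Vert\mu\Vert+N_\lambda(\Fou\mu).
\]
\end{theorem}

\begin{proof}
In the Daubechies case, let $\delta$ and $\mathcal{P}$ be as in Lemma~\ref{lem:nonvanishing}. If $\ell(P)\le1$, the map $Q\mapsto x_Q+\ell(Q)P$ is one-to-one from $\DD$ into $\DD$, and $(\psi^P)^Q=\psi^{x_Q+\ell(Q)P}$. Therefore the sequence
\[
b_Q=\frac1\delta\sum_{(P,\psi)\in\mathcal{P}}|\langle\mu,(\psi^P)^Q\rangle|, \quad Q\in\DD,
\]
satisfies $N_\lambda(b)\lesssim N_\lambda(\Fou\mu)$. Proposition~\ref{prop:alpha} applies with the bumps $g=\psi^P/\psi^P(z)$, where $|\psi^P(z)|\ge\delta$. Then we use \eqref{eq:compact} with the function $\varphi$.

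In the Haar case the scaling coefficients are the numbers $\mu(Q)$. For each child $P$ of $Q$ we have $2^d\mu(P)=\mu(Q)+\sum_{\psi}\pm\langle\mu,\psi^Q\rangle$. Hence
\[
|\mu(Q)|\le2^ds_Q+\sum_{\psi\in\Psi}|\langle\mu,\psi^Q\rangle|,
\]
where $s_Q$ is the least value of $|\mu|(P)$ over the children of $Q$. It suffices to see that $\Vert(s_Q)\Vert_{1,\infty}\le\Vert\mu\Vert$. This follows from a tree count (cf.\ \cite{Gog2009,DGK2014}): among the children of any $m$ distinct dyadic cubes there are $m$ pairwise disjoint cubes. To check it, add the cubes in nonincreasing order of size. Each new cube meets at most one of the children selected so far. We discard that one, and we select two children of the new cube.
\end{proof}

\section{Greedy wavelet expansions in $L_1$}\label{sect:L1}\noindent
We start with our main inequality. It is stated for expansions in arbitrary molecules, so that it also applies to derivatives of wavelets.

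\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite family of $E$-valued molecules, and put $\yy_n=g_Q$ for $n=(Q,g)\in\DD\times\Gamma$. Let $r\in\NN$ and $0<t\le1$, and take $p$ and $q$ close enough to $1$. There is a constant $C$ with the following property. If $\mu\in M$ and $c\in\ell_{1,\infty}$ satisfy
\begin{equation}\label{eq:represent}
\langle\mu,h\rangle=\sum_nc_n\,\langle\yy_n,h\rangle,\quad h\in C_c^r(\RR^d;E),
\end{equation}
then
\begin{equation}\label{eq:main}
\Big\Vert\sum_{n\in A}c_n\,\yy_n\Big\Vert_1\le C\big(\Vert\mu\Vert+N_\lambda(c)\big)
\end{equation}
for all $\lambda>0$ and all sets $A$ with
\begin{equation}\label{eq:between}
\{n\colon|c_n|>\lambda\}\subseteq A\subseteq\{n\colon|c_n|\ge t\lambda\}.
\end{equation}
The same conclusion holds if $(\yy_n)$ is the Haar system and $c=\Fou\mu\in\ell_{1,\infty}$.
\end{theorem}

\begin{proof}
The sum of the numbers $|c_n|$ that lie in $[t\lambda,\lambda]$ is at most $t^{-q}N_\lambda(c)$. So we may assume that $A=\{n\colon|c_n|>\lambda\}$. The Haar case then follows from Theorems~\ref{thm:telescope} and \ref{thm:scaling}, applied to each coordinate of $\mu$.

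Let $\Fou_0$ and $\Rec_0$ be the maps associated with an $E$-valued Daubechies family of class $C^r$. The same two theorems give
\[
\Vert\Rec_0\Th_\lambda\Fou_0\mu\Vert_1\lesssim\Vert\mu\Vert+N_\lambda(\Fou_0\mu)
\]
whenever the right-hand side is finite. Let $U$ be the matrix whose $n$th column is $\Fou_0\yy_n$. By Lemma~\ref{lem:diagonal}, $U$ is bounded on $\ell_p$ and on $\ell_q$ if $p$ and $q$ are close to $1$. By \eqref{eq:represent}, $\Fou_0\mu=Uc$, and by Lemma~\ref{lem:expansion}\ref{exp:2}, $\sum_{n\in A}c_n\,\yy_n=\Rec_0U\Th_\lambda c$. Hence
\[
\Big\Vert\sum_{n\in A}c_n\,\yy_n\Big\Vert_1\lesssim\Vert\mu\Vert+N_\lambda(Uc)+\Vert\Th_\lambda Uc-U\Th_\lambda c\Vert_1 ,
\]
and Lemma~\ref{lem:commutator} yields \eqref{eq:main}.
\end{proof}

Any $t$-greedy set $A$ for $c$ satisfies \eqref{eq:between} with $\lambda=\max_{n\notin A}|c_n|$. If this maximum is zero, the sum over $A$ is the sum over $\{n\colon|c_n|>\lambda\}$ for small $\lambda>0$. So, in the situation of Theorem~\ref{thm:main},
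\begin{equation}\label{eq:mainweak}
\Big\Vert\sum_{n\in A}c_n\,\yy_n\Big\Vert_1\lesssim\Vert\mu\Vert+\Vert c\Vert_{1,\infty},\quad A\text{ $t$-greedy for }c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Put $c=\Fou f$, and note that $c\in c_0$. By Lemma~\ref{lem:expansion}\ref{exp:1}, if $c\in\ell_{1,\infty}$ then Theorem~\ref{thm:main} applies with $\yy_n=\xx_n$ and $\mu=f$. So \eqref{eq:mainweak} gives the upper estimate for the supremum in (i).

For $\lambda>0$ consider the finite sets
\[
A(\lambda)=\{n\colon|c_n|>\lambda\},\qquad D(\lambda)=\{n\colon t\lambda<|c_n|\le\lambda\}.
\]
By Lemma~\ref{lem:lower}\ref{low:1} there is $B(\lambda)\subseteq D(\lambda)$ such that
\begin{equation}\label{eq:jump}
\sigma(\lambda):=\lambda\,|D(\lambda)|\lesssim\Vert S_{A(\lambda)\cup B(\lambda)}f-S_{A(\lambda)}f\Vert_1 .
\end{equation}
Both $A(\lambda)$ and $A(\lambda)\cup B(\lambda)$ are $t$-greedy. Moreover,
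\begin{equation}\label{eq:geometric}
\lambda\,|A(\lambda)|=\sum_{j=1}^\infty t^j\,\sigma(t^{-j}\lambda).
\end{equation}
Hence the supremum in (i) dominates $\Vert c\Vert_{1,\infty}$. It also dominates $\Vert f\Vert_1$, because Lemma~\ref{lem:expansion}\ref{exp:1} gives $\langle S_{A(\lambda)}f,h\rangle\to\langle f,h\rangle$ as $\lambda\to0$ for all $h\in C_c^1$. This proves (i).

Suppose that $c\notin\ell_{1,\infty}^0$. If $\sigma(\lambda)\to0$ as $\lambda\to0$, then $\sigma$ is bounded, and \eqref{eq:geometric} gives $\lambda|A(\lambda)|\to0$, which is false. So there is a sequence $(\lambda_i)$ with $0<\lambda_{i+1}\le t\lambda_i$ and $\inf_i\sigma(\lambda_i)>0$. List the support of $c$ by nonincreasing absolute value, and reorder each of the disjoint blocks $D(\lambda_i)$ so that $B(\lambda_i)$ comes first. The initial segments of this list are $t$-greedy. By \eqref{eq:jump}, the corresponding branch is not a Cauchy sequence.

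Suppose now that $c\in\ell_{1,\infty}^0$, and let $(S_{A_m}f)$ be a $t$-greedy branch. If $c$ is finitely supported, then $S_{A_m}f=f$ for large $m$. Otherwise the numbers $\lambda_m=\max_{n\notin A_m}|c_n|$ are positive, and they tend to zero because $t\lambda_m\le c_m^*$. Given $\varepsilon>0$, pick a finite set $F$ and $g$ in the span of $(\xx_n)_{n\in F}$ such that $h=f-g$ satisfies $\Vert h\Vert_1\le\varepsilon$. For large $m$, all the nonzero coefficients of $f$ and of $h$ indexed by $F$ exceed $\lambda_m$ in absolute value. Then the set
\[
A_m'=(A_m\setminus F)\cup\{n\in F\colon\langle h,\xx_n^*\rangle\neq0\}
\]
satisfies \eqref{eq:between} for $\Fou h$ and $\lambda_m$, and $f-S_{A_m}f=h-S_{A_m'}h$. By \eqref{eq:main},
\[
\Vert f-S_{A_m}f\Vert_1\lesssim\varepsilon+N_{\lambda_m}(\Fou h).
\]
The last term tends to zero because $\Fou h\in\ell_{1,\infty}^0$. Since $\varepsilon$ is arbitrary, the branch converges to $f$.
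\end{proof}

\begin{remark}
By Theorem~\ref{thm:L1}, the functions all of whose $t$-greedy branches converge form a linear space, which does not depend on $t<1$. By Lemmas~\ref{lem:commutator}, \ref{lem:diagonal} and \ref{lem:expansion}, this space is the same for all regular wavelet families.
\end{remark}

\begin{remark}\label{rem:t1}
The restriction $t<1$ is needed for the necessity part. Let $\psi$ be the Haar function and $Q_j=[0,2^{-j})$. Since $\psi_{Q_j}=\varphi_{Q_{j+1}}-\varphi_{Q_j}$, the series $f=\sum_{j\ge1}j^{-1/2}\psi_{Q_j}$ converges in $L_1$ by Abel summation. Its partial sums are the vectors $\GG_mf$, and yet $\Fou f\notin\ell_{1,\infty}$.
\end{remark}

The next two results show that Dirac masses are the only obstruction to the embedding into $\ell_{1,\infty}$. We denote by $\WW^\perp$ the space of Schwartz functions that annihilate an invariant space $\WW$. It is invariant under translations and dilations, and by the Hahn--Banach theorem $\WW$ is the annihilator of $\WW^\perp$.

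\begin{proposition}\label{prop:DiracFree}
Let $\WW$ be an invariant space that contains no Dirac mass, and let $h$ be an $E$-valued molecule. Then
\[
\Vert(\langle\mu,h^Q\rangle)_{Q\in\DD}\Vert_{1,\infty}\lesssim\Vert\mu\Vert,\quad\mu\in\WW\cap M.
\]
\end{proposition}

\begin{proof}
If $e$ is orthogonal to the subspace $\{g(0)\colon g\in\WW^\perp\}$, then $e\,\delta_0\in\WW$, so $e=0$. Thus, for each vector $e$ of the basis of $E$ there is $g_e\in\WW^\perp$ with $g_e(0)=e$. The functions $g=g_e(\cdot-z)$, $z\in K$, are $L$-bumps for a fixed $L$, and $\langle\mu,g^Q\rangle=0$ for all $Q$. Proposition~\ref{prop:alpha} with $b=0$ gives $\Vert\alpha(\mu)\Vert_{1,\infty}\lesssim\Vert\mu\Vert$.

By \eqref{eq:compact}, the same bound holds for the coefficients $\Fou_0\mu$ with respect to a Daubechies family of class $C^1$. By Lemma~\ref{lem:expansion}\ref{exp:1}, $(\langle\mu,h^Q\rangle)_Q$ is obtained from $\Fou_0\mu$ by applying finitely many matrices of the kind considered in Lemma~\ref{lem:diagonal}. These are bounded on $\ell_{1,\infty}$ by Lemma~\ref{lem:commutator}.
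\end{proof}

\begin{lemma}\label{lem:failure}
If $\Psi$ is a scalar regular wavelet family, then $\Fou$ is not bounded from $L_1^0$ into $\ell_{1,\infty}$. Consequently, $(\xx_n)_{n\in\II}$ is not a quasi-greedy basis of $L_1^0$.
\end{lemma}

\begin{proof}
Pick $\psi\in\Psi$ and a point $z$ with $\psi(z)\ne0$ whose coordinates are rationals with odd denominators. There are infinitely many $j\in\NN$ with $2^jz-z\in\ZZ^d$. For each of them there is a cube $Q_j$ of side $2^{-j}$ with $\psi^{Q_j}(z)=\psi(z)$. If $z'\neq z$, then $\psi^{Q_j}(z')\to0$. So the coefficients of $\mu=\delta_z-\delta_{z'}$ do not belong to $c_0$. The mollifications of $\mu$ are bounded in $L_1^0$, and their coefficients converge pointwise to those of $\mu$. This proves the first assertion, and the second one follows from Lemma~\ref{lem:lower}\ref{low:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
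Assume \ref{inv:a}. Proposition~\ref{prop:DiracFree} gives \ref{inv:b} for all measures in $\WW$. Then \eqref{eq:mainweak} and Lemma~\ref{lem:expansion}\ref{exp:1} give \ref{inv:c} for all measures in $\WW$.

Assume \ref{inv:b}, and let $f\in\XX$. Take $\rho\in C_c^\infty$ with integral one, put $\rho_s=s^{-d}\rho(\cdot/s)$, and set $\sigma_s=\rho_s-\rho_{1/s}$. The function $f*\sigma_s$ annihilates $\WW^\perp$, so it belongs to $\XX$. Since $\int f=0$, we have $f*\sigma_s\to f$ in $L_1$ as $s\to0$. For fixed $s$, each translate of $\sigma_s$ has the form $g_Q$, where $\ell(Q)=1$ and $g$ is a molecule with uniform constants. By Lemma~\ref{lem:diagonal}, the coefficients of these translates are bounded in $\ell_1$, whence $\Fou(f*\sigma_s)\in\ell_1$. By \ref{inv:b}, $\Fou f\in\ell_{1,\infty}^0$. Now Theorem~\ref{thm:L1} gives \ref{inv:d}.

Finally, suppose that $e\,\delta_0\in\WW$, where the $i$th coordinate $e_i$ of $e$ is not zero. Then $e\cdot g\equiv0$ for all $g\in\WW^\perp$, so $fe\in\XX$ for every scalar $f\in L_1^0$. As $m$ increases, the $i$th coordinate of $\GG_m(fe)$ runs in order, with repetitions, through the greedy sums of $e_if$. Hence either of \ref{inv:c} and \ref{inv:d} would make the scalar system quasi-greedy in $L_1^0$, by \cite[Theorem 1]{Woj2000}. This contradicts Lemma~\ref{lem:failure}.
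\end{proof}

Proposition~\ref{prop:alpha} does not require any invariance. We use this to obtain the counterpart for smooth wavelets of Gogyan's results on Haar subsystems \cite{Gog2005,Gog2016}.

\begin{theorem}\label{thm:subsystems}
Let $\Psi$ be a scalar Daubechies family of class $C^1$, and let $\mathcal{J}\subseteq\II$. Then $(\xx_n)_{n\in\mathcal{J}}$ is a quasi-greedy basis of its closed span in $L_1$ if and only if there is $L\in\NN$ such that, for all $z\in\RR^d$ and $j\in\ZZ$, some $(Q,\psi)\notin\mathcal{J}$ satisfies
\[
2^{j-L}\le\ell(Q)\le2^j\quad\text{and}\quad|\psi^Q(z)|\ge1/L .
\]
\end{theorem}

\begin{proof}
Assume the condition, and let $f$ be in the closed span. Given $Q\in\DD$ and $z\in K$, apply the condition at the point $x_Q+\ell(Q)z$ with $2^j=\ell(Q)$. We get an omitted wavelet of the form $(\psi^P)^Q$, where $2^{-L}\le\ell(P)\le1$ and $|\psi^P(z)|\ge1/L$. Only finitely many cubes $P$ can occur. So Proposition~\ref{prop:alpha} applies with $g=\psi^P/\psi^P(z)$ and $b=0$. By \eqref{eq:compact}, $\Vert\Fou f\Vert_{1,\infty}\lesssim\Vert f\Vert_1$, and Theorem~\ref{thm:L1} shows that the subsystem is quasi-greedy.

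Suppose that the condition fails. For each $L$ pick $z$ and $j$ that witness the failure, and let $\II_L$ be the set of pairs with $2^{j-L}\le\ell(Q)\le2^j$. The function
\[
\sum_{n\in\II_L}\xx_n^*(z)\,\xx_n=\sum_{\ell(Q)=2^{j-L-1}}\varphi^Q(z)\,\varphi_Q-\sum_{\ell(Q)=2^{j}}\varphi^Q(z)\,\varphi_Q
\]
has norm $O(1)$. The sum on the left has $O(L)$ nonzero terms, and those with $n\notin\mathcal{J}$ have norm $O(1/L)$. Removing them we get a function $f_L$ in the span of the subsystem with $\Vert f_L\Vert_1\lesssim1$. By Lemma~\ref{lem:nonvanishing} and rescaling, there are $L_0$ and $\delta>0$ such that any $L_0$ consecutive scales contain an index $n$ with $|\xx_n^*(z)|\ge\delta$. If $L>1/\delta$ and $n\in\II_L$, such an index belongs to $\mathcal{J}$. Hence $\Vert\Fou f_L\Vert_{1,\infty}\to\infty$, and we appeal to Lemma~\ref{lem:lower}\ref{low:2}.
\end{proof}

\section{Embeddings associated with canceling operators}\label{sect:canceling}\noindent
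In this section $\Psi$ is a $V$-valued Daubechies family of class $C^{k+1}$, and we write $c(u)=(\langle u,\uu_n^*\rangle)_{n\in\II}$. The functions $\AD\psi$, $\psi\in\Psi$, are nonzero molecules, and
\[
\yy_n:=\AD\uu_n=(\AD\psi)_Q,\quad n=(Q,\psi).
\]
Let $u\in C_c^{k+1}$. At each scale $\ell(Q)=2^{-j}\le1$ it has $O(2^{jd})$ nonzero coefficients, which are $O(2^{-j(d+1)})$ by the vanishing moments. At each scale $2^{j}>1$ it has $O(1)$ nonzero coefficients, which are $O(2^{-jk})$. So $c(u)\in\ell_1$ and
\begin{equation}\label{eq:smooth}
\AD u=\sum_{n\in\II}\langle u,\uu_n^*\rangle\,\yy_n\quad\text{in }L_1,\qquad u\in C_c^{k+1}.
\end{equation}
Therefore the span of $\UB$ is dense in $W^{\AD}$. Also, if $\UB$ is a basis, its coefficient transform agrees with $u\mapsto c(u)$ on $C_c^{k+1}$. We denote by $\AD^*$ the formal adjoint of $\AD$, whose Fourier multiplier is $(-i)^k\AD(\xi)^T$.

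\begin{lemma}\label{lem:theta}
Suppose that $\AD$ is elliptic. For each $\psi\in\Psi$ there is an $E$-valued molecule $\theta$ such that
\[
\langle u,\uu_n^*\rangle=\langle\AD u,\theta^Q\rangle,\quad u\in\BV^{\AD},\ n=(Q,\psi).
\]
\end{lemma}

\begin{proof}
Take a radial function $\eta\in C_c^\infty(\RR^d\setminus\{0\})$ with $\sum_{j\in\ZZ}\eta(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\kappa$ be the real matrix-valued Schwartz function with
\[
\widehat\kappa(\xi)=i^k\eta(\xi)\,\AD(\xi)\big(\AD(\xi)^T\AD(\xi)\big)^{-1},
\]
and put $\theta_j=2^{j(d-k)}\kappa(2^j\cdot)*\psi$. Each $\theta_j$ is a Schwartz function with mean zero, and the Fourier transform of $\AD^*\theta_j$ is $\eta(2^{-j}\xi)\widehat\psi(\xi)$. Since $\psi\in C_c^1$,
\[
|\theta_j(x)|+|\nabla\theta_j(x)|\lesssim2^{-jk}(1+|x|)^{-d-2},\quad j\ge0.
\]
Since the moments of $\psi$ of order at most $k$ vanish, Taylor's formula gives
\[
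|\theta_j(x)|+|\nabla\theta_j(x)|\lesssim2^{j(d+1)}(1+2^j|x|)^{-d-2},\quad j<0.
\]
Thus $\theta=\sum_j\theta_j$ converges uniformly and in $L_1$, and it is a molecule with $\varepsilon=1$. Moreover, $\sum_{|j|\le J}\AD^*\theta_j\to\psi$ in $L_1\cap L_\infty$ as $J\to\infty$, because $\psi\in C_c^1$ has mean zero. Summing the identities $\langle u,\AD^*\theta_j\rangle=\langle\AD u,\theta_j\rangle$ proves the lemma for $Q=[0,1)^d$. The general case follows by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
Assume \ref{sob:a}. Let $\WW$ be the weak$^*$-closure of the range of $\AD$ acting on tempered distributions. It is an invariant space, and we claim that it contains no Dirac mass. Let $\Pi(\xi)$ be the orthogonal projection onto $(\AD(\xi)V)^\perp$. It is even and homogeneous of degree zero, and by ellipticity it is smooth for $\xi\ne0$. Given $e\in E$ and a nonzero radial function $0\le\eta\in C_c^\infty(\RR^d\setminus\{0\})$, the Schwartz function
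\[
g(x)=\int\eta(\xi)\cos(x\cdot\xi)\,\Pi(\xi)e\,d\xi
\]
satisfies $\AD^*g=0$, so $g\in\WW^\perp$. If $e\,\delta_0\in\WW$, then
\[
0=e\cdot g(0)=\int\eta(\xi)\,|\Pi(\xi)e|^2\,d\xi .
\]
Hence $e\in\AD(\xi)V$ for all $\xi\neq0$, and $e=0$.

Let $u\in\BV^{\AD}$. Proposition~\ref{prop:DiracFree} and Lemma~\ref{lem:theta} give
\begin{equation}\label{eq:weakA}
\Vert c(u)\Vert_{1,\infty}\lesssim\Vert\AD u\Vert .
\end{equation}
If $h\in C_c^{k+1}(\RR^d;E)$, then $\AD^*h$ is a molecule. Write $u$ as the sum of an integrable function and a bounded one, and apply parts \ref{exp:1} and \ref{exp:2} of Lemma~\ref{lem:expansion} to them respectively. We obtain
\[
\langle\AD u,h\rangle=\langle u,\AD^*h\rangle=\sum_n\langle u,\uu_n^*\rangle\,\langle\uu_n,\AD^*h\rangle=\sum_n\langle u,\uu_n^*\rangle\,\langle\yy_n,h\rangle .
\]
So \eqref{eq:represent} holds with $\mu=\AD u$, $c=c(u)$ and $r=k+1$. By \eqref{eq:mainweak} and \eqref{eq:weakA}, $\Vert\AD S_Au\Vert_1\lesssim\Vert\AD u\Vert$ for every $1$-greedy set $A$ for $c(u)$. This proves \eqref{eq:BVA}.

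By \eqref{eq:weakA}, the functionals $\uu_n^*$ extend to $W^{\AD}$ with uniformly bounded norms, and \ref{sob:d} holds. In particular, $\UB$ is democratic. A $1$-greedy set for a vector of $W^{\AD}$ is also $1$-greedy for vectors of the span of $\UB$ arbitrarily close to it. Hence $\UB$ is quasi-greedy, and \ref{sob:b} follows.

Clearly \ref{sob:b} implies \ref{sob:c}. Since $\AD$ maps $W^{\AD}$ isometrically onto the closed span of $(\yy_n)$ in $L_1$, Lemma~\ref{lem:lower}\ref{low:2} shows that \ref{sob:c} implies \ref{sob:d}.

Assume \ref{sob:d}, so that \eqref{eq:weakA} holds for $u\in C_c^\infty$. Suppose that $\AD(\xi)v=0$ for some $\xi\ne0$ and $v\ne0$, say with $\xi_1\neq0$. Let $\psi_0$ be the scalar wavelet whose first factor is the mother wavelet and whose other factors are the scaling function. The map $s\mapsto\widehat{\psi_0}(s\xi)$ is a product of nonzero entire functions. So, after rescaling $\xi$, we may assume that $\widehat{\psi_0}(\xi)\neq0$. Take $\zeta\in C_c^\infty$ equal to one on the unit ball, and put
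\[
u_R(x)=\zeta(x/R)\,e^{ix\cdot\xi}\,v, \quad R\ge1.
\]
By the Leibniz rule, $\Vert\AD u_R\Vert_1\lesssim R^{d-1}$. However, for large $R$, at least a multiple of $R^d$ coefficients of $u_R$ with $\ell(Q)=1$ have the same nonzero modulus, which does not depend on $R$. This contradicts \eqref{eq:weakA} for the real or the imaginary part of $u_R$. Hence $\AD$ is elliptic.

Suppose now that $0\neq e\in\bigcap_{\xi\ne0}\AD(\xi)V$. If $f$ is a real function with $\widehat f\in C_c^\infty(\RR^d\setminus\{0\})$, the formula
\[
\widehat u(\xi)=i^{-k}\widehat f(\xi)\big(\AD(\xi)^T\AD(\xi)\big)^{-1}\AD(\xi)^Te
\]
defines a $V$-valued Schwartz function with $\AD u=fe$. Such functions $f$ are dense in $L_1^0$. So the closure of $\AD(C_c^\infty)$ in $L_1$ contains $fe$ for every scalar $f\in L_1^0$. On the other hand, let $\Fou$ be the coefficient transform of the $E$-valued Daubechies system. By \eqref{eq:smooth}, Lemma~\ref{lem:diagonal} and Lemma~\ref{lem:commutator},
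\[
\Vert\Fou(\AD u)\Vert_{1,\infty}\lesssim\Vert c(u)\Vert_{1,\infty}\lesssim\Vert\AD u\Vert_1,\quad u\in C_c^\infty .
\]
This inequality passes to the closure, which contradicts Lemma~\ref{lem:failure}. Hence $\AD$ is canceling.
\end{proof}

The bases provided by Theorem~\ref{thm:Sobolev} are as conditional as their embeddings allow. Recall that the conditionality constants of a basis are $\unc_m=\sup_{|A|\le m}\Vert S_A\Vert$.

\begin{proposition}\label{prop:optimal}
Let $\AD$ be elliptic and canceling. Then the basis $\UB$ of $W^{\AD}$ satisfies $\unc_m\approx\log m$ for $m\ge2$, and $W^{\AD}$ does not embed in $\ell_{1,r}$ via $\UB$ for any $1\le r<\infty$.
\end{proposition}

\begin{proof}
An embedding into $\ell_{1,r}$, $1\le r\le\infty$, gives $\unc_m\lesssim(\log m)^{1-1/r}$ by H\"older's inequality. So it suffices to prove that $\unc_m\gtrsim\log m$.

Let $v$ be a vector of the basis of $V$, let $\zeta$ be as above, and put $h(x)=(x_1)_+^{k-1}v$, which for $k=1$ means $\chi_{\{x_1>0\}}v$. Then $u=\zeta h\in\BV^{\AD}$. If all the wavelet coefficients of $h$ vanished, $h$ would be a locally finite combination of translates of the scaling function, and it would be of class $C^{k+1}$. So, by homogeneity, there are $\psi\in\Psi$, $l\in\ZZ$ and $\tau\ne0$ such that
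\[
\langle h,\uu_{(Q,\psi)}^*\rangle=\tau\,\ell(Q)^{d-1}
\]
whenever the first coordinate of $x_Q$ is $l\,\ell(Q)$. Hence there is $j_0$ such that, for each $j\ge j_0$, the function $u$ has a set $D_j$ of about $2^{j(d-1)}$ indices $(Q,\psi)$ with $\ell(Q)=2^{-j}$ and coefficient $c_n=\tau\,2^{-j(d-1)}$.

With the sets $F_n$ from the proof of Lemma~\ref{lem:lower}, we have $\max_{n\in D_j}|c_n\,\yy_n|\gtrsim2^j$ on $\bigcup_{n\in D_j}F_n$, whose measure is about $2^{-j}$. Therefore, if $D=\bigcup_{j=j_0}^JD_j$,
\[
\int\max_{n\in D}|c_n\,\yy_n|\gtrsim J-j_0 .
\]
By Lemma~\ref{lem:lower}\ref{low:1}, $\Vert\AD S_Bu\Vert_1\gtrsim J-j_0$ for some $B\subseteq D$, and $|B|\lesssim2^{Jd}$. Finally, $S_Bu=S_B\GG_mu$ for large $m$, and the vectors $\GG_mu$ are bounded in $W^{\AD}$ by \eqref{eq:BVA}.
\end{proof}

The study of $\BV$ in \cite{CDPX1999} was motivated by variational denoising. With Theorem~\ref{thm:Sobolev} in hand, the argument used there shows that thresholding nearly minimizes the corresponding functional for every elliptic canceling operator of order one.

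\begin{theorem}\label{thm:denoising}
Let $d\ge2$, $s=d/(d-1)$, and let $\AD$ be elliptic and canceling of order one. Then, for $f\in L_s(\RR^d;V)$ and $m\in\NN$,
\[
\Vert f-\GG_mf\Vert_s+m^{-1/d}\Vert\AD\GG_mf\Vert_1\approx\inf_{u\in L_s\cap\BV^{\AD}}\big(\Vert f-u\Vert_s+m^{-1/d}\Vert\AD u\Vert\big).
\]
\end{theorem}

\begin{proof}
It is well known that $\UB$ is a greedy basis of $L_s$ with fundamental function of the order of $m^{1/s}$ (see \cite{Temlyakov1998}). That is, $\Vert f-\GG_mf\Vert_s\lesssim\Vert f-g\Vert_s$ for every combination $g$ of $m$ basis vectors, and \eqref{eq:squeeze} reads $\ell_{s,1}\hookrightarrow L_s\hookrightarrow\ell_{s,\infty}$. Let $u\in L_s\cap\BV^{\AD}$, and let $J$ be the expression inside the infimum. The first embedding and \eqref{eq:weakA} give
\[
\Vert u-\GG_mu\Vert_s\lesssim\Vert\AD u\Vert\sum_{j=1}^\infty\frac{j^{-1/d}}{m+j}\lesssim m^{-1/d}\Vert\AD u\Vert .
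\]
Hence $\Vert f-\GG_mf\Vert_s\lesssim\Vert f-\GG_mu\Vert_s\lesssim J$. The vector $g=\GG_mf-\GG_mu$ has at most $2m$ nonzero coefficients, so the second embedding gives
\[
\Vert\AD g\Vert_1\lesssim\Vert c(g)\Vert_1\lesssim m^{1/d}\Vert g\Vert_s\lesssim m^{1/d}J.
\]
Together with \eqref{eq:BVA}, this yields $m^{-1/d}\Vert\AD\GG_mf\Vert_1\lesssim J$. The reverse estimate is obtained by taking $u=\GG_mf$.
\end{proof}

\section{Open problems}\label{sect:OP}\noindent
In Theorem~\ref{thm:invariant} the space $\WW$ is closed in the topology of tempered distributions. This provides annihilating functions of rapid decay, and Proposition~\ref{prop:alpha} uses that decay. For subspaces of $L_1$ that are merely norm-closed, such functions need not exist.

\begin{question}
Which norm-closed, translation and dilation invariant subspaces of $L_1(\RR^d;E)$ embed in $\ell_{1,\infty}$ via a regular wavelet system?
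\end{question}

By Theorem~\ref{thm:L1}, these are the ones on which the weak TGA is uniformly bounded. A second issue is that the greedy sums in Theorem~\ref{thm:invariant} need not belong to $\WW$. Theorem~\ref{thm:Sobolev} remedies this for the ranges of elliptic operators, by using the system $(\AD\uu_n)$.

\begin{question}
Let $\AD$ be a canceling operator whose symbol has constant rank for $\xi\neq0$. Does the closure of $\AD(C_c^\infty)$ in $L_1$ have an almost greedy basis of the form $(g_Q)_{Q\in\DD,\,g\in\Gamma}$, where $\Gamma$ is a finite family of molecules?
\end{question}

Lastly, Remark~\ref{rem:t1} shows that, for an individual function, the Lorentz condition is sufficient but not necessary for the convergence of the ordinary TGA.

\begin{question}
Given a regular wavelet family, is there a description of the functions $f\in L_1^0$ with $\Fou f\notin\ell_{1,\infty}^0$ for which $\GG_mf\to f$?
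\end{question}

\end{document}
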